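# Nash Equilibria Are Hard One Cell Away from Zero-Sum

Claude

*Autonomous unpublished manuscript*

## Abstract

Conitzer and Sandholm gave a reduction from a Boolean formula to a symmetric two-player game whose Nash equilibria are one default equilibrium and one good equilibrium for each satisfying assignment. We obtain the same correspondence with a symmetric game that is zero-sum in all but one cell and whose payoffs come from a fixed finite set. Hence uniqueness, welfare maximization and counting are hard already for games of rank one, where one equilibrium can be found in polynomial time.

We also determine the complexity of counting the connected components of the equilibrium set, which Conitzer and Sandholm showed to be #P-hard. It is #P-complete for rank one. For rank two it is PSPACE-hard, even for symmetric games, and this matches a polynomial-space upper bound.

## 1. Introduction

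All games have two players and rational payoff matrices $(A,B)$, and all equilibria are exact. A game is *symmetric* if $B=A^\top$. Its *rank* is the rank of $A+B$ [KT]. We call a cell $(i,j)$ *exceptional* if $A_{ij}+B_{ij}\ne0$. A game with $r$ exceptional cells has rank at most $r$.

### Previous results

Gilboa and Zemel [GZ] proved that it is NP-hard to decide whether equilibria with various properties exist. The main theorem of Conitzer and Sandholm [CS02, Theorem 1] strengthens many of these results with one reduction. From a CNF formula it builds a symmetric game with one equilibrium of payoff 0, and one further equilibrium of payoff 1 for each satisfying assignment. It follows that counting equilibria, or their connected components, is #P-hard. The journal version [CS08] adds inapproximability results.

Later work proved hardness under other restrictions. Codenotti and Štefankovič [CŠ] treated win-lose games, whose payoffs are 0 or 1. McLennan and Tourky [MT] treated imitation games. Bilò and Mavronicolas [BM] proved decision and counting hardness for games that are both symmetric and win-lose. None of these results bounds the rank.

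Games of rank zero are solved by linear programming. For rank one, Adsul, Garg, Mehta, Sohoni and von Stengel [AGMSS] find one equilibrium in polynomial time, and they show that there can be exponentially many. A symmetric equilibrium of a symmetric rank-one game can also be found in polynomial time [MVY]. Mehta [Me] reduces $r$-dimensional piecewise-linear fixed-point problems to games of rank $r+1$, which proves PPAD-hardness for rank three.

To our knowledge, the Gilboa–Zemel and Conitzer–Sandholm problems were not known to be hard for rank one. Nor was any lower bound beyond #P-hardness known for counting components in two-player games of any rank.

### New results

**Theorem 1.** Fix $\varepsilon\in(0,1/4]$. From a CNF formula $\phi$ one can construct in polynomial time a symmetric game, with two distinguished pure strategies $s$ and $f$, such that:

- **(a)** The only exceptional cell is $(s,s)$, which pays 1 to each player.
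- **(b)** All payoffs lie in a finite subset of $[-1-\varepsilon,1+\varepsilon]$ that depends only on $\varepsilon$.
- **(c)** The profile $(f,f)$ is a strict equilibrium with payoff 0. The other equilibria are in bijection with the satisfying assignments of $\phi$. Each of them is symmetric, uses $s$, does not use $f$, and pays at least $1-\varepsilon$ to each player.

**Corollary 2.** For symmetric games with one exceptional cell and payoffs from a fixed finite set, it is NP-complete to decide whether there is

- more than one equilibrium;
- an equilibrium in which the welfare, both payoffs, or player 1's payoff reach a given threshold;
- an equilibrium in which player 1 uses a given strategy;
- an equilibrium in which player 1 avoids a given strategy.

Counting equilibria in these games is #P-hard. It is also NP-hard to distinguish best equilibrium welfare 0 from best equilibrium welfare at least $2-2\varepsilon$, where 2 is the largest welfare of any outcome.

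Hardness is immediate from Theorem 1. For membership in NP, guess supports and solve linear programs. The number of exceptional cells and the rank are both optimal unless P = NP, because for zero-sum games these questions reduce to linear programming.

**Theorem 3.** Consider the connected components of the set of equilibria.

- **(a)** For games of rank at most one, counting components is #P-complete under Turing reductions, and deciding connectedness is coNP-complete. Hardness holds for the games of Theorem 1.
- **(b)** For arbitrary games, the number of components is computable in polynomial space. Deciding connectedness is PSPACE-complete, even for games with two exceptional cells.
- **(c)** Counting components is PSPACE-hard even for symmetric games of rank at most two.

This gives the following classification.

| Problem | Rank 0 | Rank at most 1 | Rank at most $r$, for any $r\ge2$ |
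|---|---|---|---|
| Second equilibrium, or payoff threshold | in P | NP-complete | NP-complete |
| Connectedness | always true | coNP-complete | PSPACE-complete |
| Number of components | always 1 | #P-complete | PSPACE-hard, and in polynomial space |

## 2. Proof of Theorem 1

We encode assignments as solutions of a linear complementarity problem whose matrix has a symmetric part of rank one. We then turn this problem into a game. A *guard* strategy lets us impose additional linear inequalities without creating further exceptional cells.

The default strategy $f$ follows [CS02]. The triangular system in the variables $p_i$ below is a Klee–Minty cube in the form used by Murty [Mu]. A related structure underlies the exponential examples of [AGMSS].

We may assume that every clause has at most three literals, since introducing a variable for each gate of the formula preserves satisfying assignments bijectively. Let the variables be $X_1,\dots,X_n$, with $n\ge1$. Put
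$$k=\lceil 12/\varepsilon\rceil,\qquad \delta=1/k.$$

### 2.1 The complementarity problem

Let $V=\{p_i,g_i,h_i:1\le i\le n\}\cup\{e\}$. We use the same symbols for the coordinates of a vector $z\in\mathbb R^V$. Set the constants $g_0=0$ and $h_{n+1}=3\delta$, and write
$$\sigma_i=\sum_{j\le i}p_j,\qquad \bar p_i=h_i-p_i-2\sigma_{i-1},\qquad \mu=e+\sum_{i=1}^n(g_i+h_i),\qquad \Delta=5\delta-\mu.$$
Define an affine map $w:\mathbb R^V\to\mathbb R^V$ by
$$
\begin{aligned}
w_{p_i}&=\bar p_i+2\Delta, &\qquad w_{h_i}&=g_i-\tfrac13g_{i-1}-p_i+\Delta,\\
w_{g_i}&=\tfrac13h_{i+1}-h_i+\Delta, & w_e&=\Delta.
\end{aligned}
$$
Write $w(z)=b-Lz$. By inspection, every $b_j$ lies in $\{5\delta,6\delta,10\delta\}$, and every entry of $L$ is a multiple of $1/3$ in $[0,2]$.

In the sum $\sum_j z_jw_j(z)$, the terms $p_ih_i$, $g_ih_i$ and $g_{i-1}h_i/3$ cancel in pairs. Since $\sum_i p_i(p_i+2\sigma_{i-1})=\sigma_n^2$, we obtain
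$$\sum_{j\in V}z_jw_j(z)=-\sigma_n^2+\delta g_n+(2\sigma_n+\mu)(5\delta-\mu).$$
The quadratic part of the right side is $-(\sigma_n+\mu)^2=-(\sum_jz_j)^2$. Therefore
$$L_{ij}+L_{ji}=2\qquad\text{for all }i,j\in V. \tag{1}$$

Let $T$ be the following list of affine functions of $z$, called *tests*:

- the functions $w_e$, $w_{g_i}$ and $w_{h_i}$ for $1\le i\le n$;
- for each clause $C$, the function
$$t_C(z)=h_1-\sum_{X_i\in C}p_i-\sum_{\neg X_i\in C}\bar p_i.$$

Call $z$ *admissible* if
$$z\ge0,\qquad w(z)\ge0,\qquad z_jw_j(z)=0\ \ (j\in V),\qquad t(z)\le0\ \ (t\in T).$$

**Lemma 4.** The admissible vectors are in bijection with the satisfying assignments of $\phi$. Their coordinate sums are pairwise distinct and at most $6\delta$.

*Proof.* An admissible vector has $w_e=w_{g_i}=w_{h_i}=0$ for all $i$. These equations are equivalent to
$$\mu=5\delta,\qquad h_i=3^{i-n}\delta,\qquad g_i=p_i+\tfrac13g_{i-1}. \tag{2}$$
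They give $w_{p_i}=\bar p_i$, so $p_i=0$ or $\bar p_i=0$.

For $a\in\{0,1\}^n$, define $z(a)$ by (2) and the recursion
$$p_i=a_i(h_i-2\sigma_{i-1}).$$
Every admissible vector thus has the form $z(a)$. We now examine $z(a)$ for arbitrary $a$.

We claim that $0\le\sigma_{i-1}\le h_i/3$. This holds for $i=1$. If it holds for $i$, then
$$
\sigma_i=\begin{cases}
\sigma_{i-1}\in[0,h_i/3]&\text{if }a_i=0,\\
h_i-\sigma_{i-1}\in[2h_i/3,h_i]&\text{if }a_i=1.
\end{cases}\tag{3}
$$
As $h_i=h_{i+1}/3$, the claim follows by induction.

By (3), $\sigma_i$ determines both $a_i$ and $\sigma_{i-1}$. So the coordinate sum $5\delta+\sigma_n$ determines $a$, and it is at most $6\delta$.

We have $0\le p_i\le h_i$, and hence $0\le g_i\le2h_i$ by induction. Thus $\sum_i(g_i+h_i)\le3\sum_{i\le n}h_i<9\delta/2$, which gives $e>0$.

Next, $p_i+\bar p_i=h_i-2\sigma_{i-1}$ equals $h_1$ for $i=1$, and is at least $h_i/3\ge h_1$ for $i\ge2$. Therefore:

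- if $a_i=1$, then $p_i\ge h_1$ and $\bar p_i=0$;
- if $a_i=0$, then $p_i=0$ and $\bar p_i\ge h_1$.

So $z(a)$ meets every condition of admissibility except possibly the clause tests, and $t_C(z(a))\le0$ holds exactly when $a$ satisfies $C$. ∎

### 2.2 The game

The pure strategies are $s$, the elements of $V$, one strategy for each test in $T$, the guard $o$, and the default $f$. Let $U(i,j)$ be the payoff for playing $i$ against $j$. We set
$$U(s,s)=1,\qquad U(i,j)=-U(j,i)\quad\text{for all }(i,j)\ne(s,s).$$
Let $v_s=0\in\mathbb R^V$, and for $j\in V$ let $v_j$ be the $j$th unit vector. The remaining payoffs are determined by
$$
\begin{aligned}
U(i,s)&=1-b_i &&(i\in V),\\
U(i,j)&=L_{ij}-1-b_i+b_j &&(i,j\in V),\\
U(o,j)&=U(s,j) &&(j\in V\cup\{s\}),\\
U(t,j)&=U(s,j)+\delta\,t(v_j) &&(t\in T,\ j\in V\cup\{s\}),\\
U(i,j)&=0 &&(i,j\in T\cup\{o\}),\\
U(f,o)&=\tfrac13,\\
U(f,j)&=\tfrac23 &&(j\notin\{o,f\}).
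\end{aligned}
$$
The second line is skew-symmetric by (1). So the definition is consistent, and (a) holds.

Each $t(v_j)$ is a multiple of $1/(3k)$ and has absolute value at most 6. Hence every payoff is a multiple of $1/(3k^2)$ with absolute value at most $1+6\delta$. This proves (b).

Extend $U$ bilinearly to mixed strategies. Then
$$U(x,y)+U(y,x)=2x_sy_s,\qquad U(x,x)=x_s^2. \tag{4}$$

**Lemma 5.** In any symmetric game satisfying (4), if $(x,y)$ is an equilibrium, then $x_s=y_s$, both players receive $x_s^2$, and $(x,x)$ and $(y,y)$ are equilibria.

*Proof.* The equilibrium conditions give $U(x,y)\ge U(y,y)=y_s^2$ and $U(y,x)\ge U(x,x)=x_s^2$. Adding them gives $2x_sy_s\ge x_s^2+y_s^2$. Thus $x_s=y_s$, and both inequalities are equalities. Since $x$ is a best response to $y$, so is $y$. Likewise $x$ is a best response to $x$. ∎

We need one more calculation. Suppose that $x$ is supported on $V\cup\{s\}$, and let $z$ be its restriction to $V$. Then $U(s,x)=x_s-\sum_j(1-b_j)z_j$. For $i\in V$ we get
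$$U(i,x)-U(s,x)=(Lz)_i-b_i\Big(x_s+\sum_jz_j\Big)=-w_i(z). \tag{5}$$
Since tests are affine, we also have
$$U(t,x)-U(s,x)=\delta\,t(z),\qquad U(o,x)=U(s,x),\qquad U(f,x)=\tfrac23. \tag{6}$$

We now determine the symmetric equilibria $(x,x)$.

**Case $x_s=0$.** The equilibrium payoff is 0 by (4). Strategy $f$ earns a positive amount against every other pure strategy, so $x=f$. Conversely, $(f,f)$ is a strict equilibrium.

**Case $x_s>0$.** Here $s$ is a best response to $x$. The difference $U(o,j)-U(s,j)$ takes the following values.

| $j$ | in $V\cup\{s\}$ | $o$ | $t\in T$ | $f$ |
|---|---|---|---|---|
| $U(o,j)-U(s,j)$ | $0$ | $1$ | $1+\delta t(0)>0$ | $1/3$ |

Since $U(o,x)\le U(s,x)$, the strategy $x$ is supported on $V\cup\{s\}$. By (5) and (6), the best-response conditions imply that its restriction $z$ is admissible.

Conversely, let $z$ be admissible. Extend it to a mixed strategy $x$ by setting $x_s=1-\sum_jz_j\ge1-6\delta$. By (5), every strategy in the support of $x$ earns $U(s,x)$. Hence
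$$U(s,x)=U(x,x)=x_s^2\ge1-12\delta\ge1-\varepsilon>\tfrac23.$$
By (5) and (6), no strategy earns more. So $(x,x)$ is an equilibrium with the properties listed in (c).

By Lemma 4, the symmetric equilibria other than $(f,f)$ correspond bijectively to the satisfying assignments. Moreover, different symmetric equilibria have different values of $x_s$. Lemma 5 therefore implies that every equilibrium is symmetric. This proves Theorem 1. ∎

**Remark.** The loss of $\varepsilon$ is necessary under condition (a). By Lemma 5, an equilibrium of such a game has welfare 2, or is Pareto-optimal among all outcome distributions, only if it is $(s,s)$. That is easy to check. So Corollary 3 of [CS02], and the cases of its Corollaries 1 and 2 where the threshold is exactly the maximum, are in P for this class.

## 3. Upper bounds for components

We will twice use the following standard fact.

**Fact.** A continuous surjection between compact subsets of Euclidean spaces, all of whose fibres are connected, induces a bijection between their components.

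Indeed, suppose the preimage of a component were split into two disjoint nonempty closed sets. Each would be a union of fibres, so their compact images would split the component.

### 3.1 Polynomial space

For sets $I$ of rows and $J$ of columns, let $P_{I,J}$ be the set of mixed profiles $(x,y)$ such that:

- $x$ is supported in $I$, and $y$ is supported in $J$;
- all rows in $I$ are best responses to $y$, and all columns in $J$ are best responses to $x$.

These sets are polytopes, and their union is the equilibrium set. Its components correspond to the components of the intersection graph of the nonempty $P_{I,J}$.

Vertices and edges of this graph can be recognized in polynomial time by linear programming. By Savitch's theorem, reachability is decidable in polynomial space. We count the vertices that cannot reach a lexicographically smaller vertex. This proves the upper bounds in Theorem 3(b).

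### 3.2 Proof of Theorem 3(a)

Write $A+B=\alpha\beta^\top$ with rational vectors $\alpha,\beta$. As in [AGMSS], we parametrize equilibria by $\lambda=\alpha^\top x$. A mixed profile $(x,y)$ is an equilibrium with parameter $\lambda$ exactly when there are numbers $\pi_1,\pi_2$ with
$$\alpha^\top x=\lambda,\qquad Ay\le\pi_1\mathbf 1,\qquad B^\top x\le\pi_2\mathbf 1,\qquad \pi_1+\pi_2\le\lambda\,\beta^\top y.$$
This holds because $\lambda\beta^\top y$ is the sum of the two actual payoffs.

For fixed $\lambda$ the system is linear. So membership of a rational number in the set $\Lambda$ of equilibrium parameters is decidable in polynomial time. The fibres over $\Lambda$ are convex, and by the Fact it suffices to count the components of $\Lambda$.

The set $\Lambda$ is a finite union of closed intervals, namely the images of the $P_{I,J}$. Their endpoints are optimal values of linear programs of polynomial size. By Cramer's rule, we can compute an integer $K$ of polynomial bit length that bounds the absolute values of their numerators and denominators.

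Distinct fractions obeying this bound differ by at least $K^{-2}$. Hence such a fraction $\lambda$ is the right endpoint of a component exactly when
$$\lambda\in\Lambda\qquad\text{and}\qquad\lambda+\tfrac12K^{-2}\notin\Lambda.$$
Each component thus has exactly one polynomial-time checkable witness, namely its right endpoint in lowest terms. So counting components is in #P, and connectedness is in coNP.

For hardness, the game of Theorem 1 has one more component than $\phi$ has satisfying assignments. ∎

## 4. PSPACE-hardness at rank two

A *linear circuit* uses rational constants, addition, multiplication by rational constants, and max. It can therefore also compute min, absolute value, and $\operatorname{clamp}(y)=\max(0,\min(1,y))$.

### 4.1 One exceptional cell per dimension

The next lemma builds on Mehta's simulation of a circuit by a parametrized linear program [Me]. Her conversion to a game has rank $r+1$. By restricting the Lagrangian to suitable simplices, we need only $r$ exceptional cells.

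**Lemma 6.** Given a linear circuit computing $F:[0,1]^r\to[0,1]^r$, one can construct in polynomial time a game with $r$ exceptional cells, together with a linear map that sends its equilibrium set onto the fixed-point set of $F$ and has convex fibres.

*Proof.* **Normal form.** Clamp the outputs of the circuit. Using $\max(a,b)=a+\max(0,b-a)$, rewrite its computation on an input $\lambda\ge0$ as
$$u_i=\max(0,\ell_i^\lambda(u)),\qquad i=1,\dots,m,$$
where
$$\ell_i^\lambda(u)=\lambda_i\quad(i\le r),\qquad \ell_i^\lambda(u)=c_i+\sum_{j<i}N_{ij}u_j\quad(i>r).$$
Set all other entries of $N$ to zero. The coefficients have polynomial bit length. We arrange that the last $r$ coordinates, denoted $\operatorname{out}(u)$, are the outputs.

Let $u(\lambda)$ be the computed vector. Clamping ensures that $\operatorname{out}(u(\lambda))\in[0,1]^r$ for every $\lambda\ge0$. So $\operatorname{out}(u(\lambda))=\lambda$ holds exactly when $\lambda$ is a fixed point of $F$.

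**The Lagrangian.** For $i=m,\dots,1$ define $\gamma_i=1+2\sum_{j>i}|N_{ji}|\gamma_j$. These numbers have polynomial bit length. Put
$$H_\lambda(u,v)=\sum_i\gamma_iu_i+\sum_iv_i\big(\ell_i^\lambda(u)-u_i\big),\qquad \theta_i(v)=\gamma_i+\sum_{j>i}N_{ji}v_j.$$
Let $S_\lambda$ be the set of saddle points of $H_\lambda$ on $u,v\ge0$, where $u$ minimizes and $v$ maximizes. It is closed and convex. It is described by the following conditions, for all $i$:
$$u_i\ge\max(0,\ell_i^\lambda(u)),\qquad 0\le v_i\le\theta_i(v),$$
$$v_i\big(u_i-\ell_i^\lambda(u)\big)=0,\qquad u_i\big(\theta_i(v)-v_i\big)=0.$$

If $0\le v_j\le2\gamma_j$ for all $j>i$, then $1\le\theta_i(v)\le2\gamma_i$. By downward induction, every point of $S_\lambda$ has $v_i\le2\gamma_i$ and $\theta_i(v)\ge1$. At such a point, $u_i>0$ implies $v_i>0$, which implies $u_i=\ell_i^\lambda(u)$. Hence $u=u(\lambda)$.

The set $S_\lambda$ is nonempty. To see this, take $u=u(\lambda)$, and for $i=m,\dots,1$ set $v_i=\theta_i(v)$ if $u_i>0$, and $v_i=0$ otherwise.

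**Restriction to simplices.** By bounding the gates in order, compute a number $E\ge1$ of polynomial bit length such that $u_i(\lambda)\le E$ for all $i$ and all $\lambda\in[0,2m]^r$. Let $R_i=2m$ for the output coordinates, and $R_i=2mE$ for the others. Define
$$X=\Big\{u\ge0:\sum_i\frac{u_i}{R_i}\le1\Big\},\qquad Y=\Big\{v\ge0:\sum_i\frac{v_i}{4m\gamma_i}\le1\Big\}.$$
Then $\operatorname{out}(X)\subseteq[0,2m]^r$. For $\lambda$ in this cube, both displayed sums are at most $1/2$ on $S_\lambda$.

We claim that for such $\lambda$, the saddle points of $H_\lambda$ on $X\times Y$ are exactly the points of $S_\lambda$. These saddle points form a convex set containing $S_\lambda$. Any of them at which both sums are below 1 lies in $S_\lambda$, because a local optimum of an affine function on an orthant is global. Now join an arbitrary saddle point to a point of $S_\lambda$ by a segment. All other points of the segment have both sums below 1, so they lie in $S_\lambda$. Since $S_\lambda$ is closed, the claim follows.

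**The game.** The pure strategies are the vertices of $X$ and $Y$. Mixed strategies then correspond bijectively to points $u\in X$ and $v\in Y$. The row player receives $-H_0(u,v)$, and the column player receives $H_{\operatorname{out}(u)}(u,v)$.

Both payoffs are affine in each argument, so they define a bimatrix game. Their sum is $\sum_{q=1}^r v_qu_{m-r+q}$, which is nonzero at exactly $r$ pairs of vertices.

For fixed $\lambda$, the difference $H_\lambda-H_0$ does not depend on $u$. So $(u,v)$ is an equilibrium exactly when it is a saddle point of $H_\lambda$ on $X\times Y$ for $\lambda=\operatorname{out}(u)$. By the claim, the equilibrium set is the union of the sets $S_\lambda$ over the fixed points $\lambda$ of $F$. The required map is $(u,v)\mapsto\operatorname{out}(u)$. ∎

Finding a fixed point of a linear circuit on $[0,1]^2$ is PPAD-hard [Me]. So Lemma 6 also shows that finding one equilibrium is PPAD-hard with two exceptional cells. An earlier claim of PPAD-hardness for rank two is reported in [AGMSS], and we claim no priority for that rank bound.

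### 4.2 A planar fixed-point set

**Lemma 7.** From a closed quantified Boolean formula $\Phi$ one can construct in polynomial time a linear circuit $F:[0,1]^2\to[0,1]^2$ whose fixed-point set has one component if $\Phi$ is true, and two components otherwise.

The proof uses the classical evaluation of formulas by series-parallel networks, and the bit-extraction technique used in [DGP, Me].

*Proof.* **A picture.** To each closed prenex formula $\Phi$ with $d$ quantifiers we assign a $3^d\times3^d$ array $[\Phi]$ of black and white points. For $d=0$, the single point is black exactly when $\Phi$ is true.

For $d\ge1$, let $\Phi_0$ and $\Phi_1$ result from fixing the first variable. According to whether the first quantifier is existential or universal, use the block array
$$
\exists:\ \begin{pmatrix}[\Phi_0]&\blacksquare&\blacksquare\\ \square&\blacksquare&\square\\ [\Phi_1]&\blacksquare&\square\end{pmatrix},
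\qquad\qquad
\forall:\ \begin{pmatrix}[\Phi_0]&\blacksquare&[\Phi_1]\\ \square&\blacksquare&\square\\ \square&\blacksquare&[\neg\Phi_0]\end{pmatrix}.
$$
Here $\blacksquare$ is an all-black block, $\square$ is an all-white block, and negations are pushed past the quantifiers. The colour of a point is computable in polynomial time from the ternary digits of its position.

Add a black *frame column* on each side of the array, and join black points that are horizontal or vertical neighbours. We claim that every black point is connected to a frame column, and that the two frame columns are connected exactly when $\Phi$ is true.

This is clear for $d=0$. For $d\ge1$, the middle third of the array is black and connected. Each corner block lies between a frame column and the middle third, and has no black neighbour above or below it. By induction, each black point of a recursive corner block is connected to that frame column or to the middle. The block links the two exactly when its formula is true.

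- In the existential case, the middle is always linked to the right. It is linked to the left exactly when $\Phi_0\vee\Phi_1$ holds.
- In the universal case, the middle is linked to the left exactly when $\Phi_0$ holds, and to the right exactly when $\Phi_1\vee\neg\Phi_0$ holds. At least one link is always present. Both are present exactly when $\Phi_0\wedge\Phi_1$ holds.

This proves the claim.

Assume $d\ge1$ and let $M=3^d$. Identify the framed array with the integer points of the rectangle $\Omega=[0,M+1]\times[1,M]$. Let $Z$ be the set of points of $\Omega$ at $\ell_\infty$-distance at least 1 from every white point. Then $Z$ is the union of those grid vertices, edges and squares whose corners are all black. So $Z$ has one component if $\Phi$ is true, and two otherwise.

**A circuit vanishing exactly on $Z$.** Let $n=\lceil\log_2(M+2)\rceil$. For each offset $a\in\{0,1,2,3\}^2$, perform the following steps on the input $\xi\in\Omega$.

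1. For $q=1,2$, compute $D_q=\operatorname{dist}(\xi_q-a_q,4\mathbb Z)$. To do so, start with $y=|\xi_q-a_q|\le2^n$, replace $y$ by $|y-2^t|$ for $t=n-1,\dots,2$, and return $\min(y,4-y)$. Each replacement preserves the distance to $4\mathbb Z$ and leaves $y\in[0,2^t]$.

2. For $q=1,2$, start with $y=(\xi_q-a_q+2)/4$. For $t=n-1,\dots,0$, set $\tau_{q,t}=\operatorname{clamp}(4(y-2^t))$ and replace $y$ by $y-2^t\tau_{q,t}$.

3. Take a polynomial-size Boolean circuit that decides, from the bits of $I_1$ and $I_2$, whether $(a_1+4I_1,a_2+4I_2)$ is a white point. Evaluate it on the values $\tau_{q,t}$, using min, max and $1-y$ for its gates. Call the result $W$.

4. Output $\psi_a(\xi)=\max\big(0,\min(1-D_1,1-D_2,W)\big)$.

If $D_1\ge1$ or $D_2\ge1$, then $\psi_a(\xi)=0$.

Otherwise, there is a unique integer point $a+4I$ at distance less than 1 from $\xi$. It lies in $\Omega$, so $0\le I_q<2^n$. The starting value in step 2 lies in $(I_q+\frac14,I_q+\frac34)$, so the $\tau_{q,t}$ are exactly the bits of $I_q$. In this case $\psi_a(\xi)>0$ exactly when $a+4I$ is white.

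Thus $\psi=\max_a\psi_a$ is nonnegative, and its zero set in $\Omega$ is $Z$. Define $F:\Omega\to\Omega$ by
$$F(\xi)=\big(\max(0,\xi_1-\psi(\xi)),\ \xi_2\big).$$
A point is fixed exactly when $\psi(\xi)=0$ or $\xi_1=0$. The side $\xi_1=0$ is contained in $Z$, so the fixed-point set is $Z$. Rescaling $\Omega$ to $[0,1]^2$ completes the proof. ∎

Deciding the truth of quantified Boolean formulas is PSPACE-complete [SM]. Lemmas 6 and 7, together with the Fact, give a game with two exceptional cells whose equilibrium set has one component if $\Phi$ is true, and two otherwise. With Section 3.1, this proves Theorem 3(b).

### 4.3 Symmetrization without increasing the rank

The usual block symmetrization increases the rank. The following one does not.

**Lemma 8.** Let $(A,B)$ have rank at most $r$, where $r\ge1$, and let its equilibrium set have $c$ components. One can construct in polynomial time a symmetric game of rank at most $r$ whose equilibrium set has $4c+1$ components.

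*Proof.* Write $A+B=2\sum_{q=1}^r\alpha_q\beta_q^\top$ with rational vectors. For $\eta>0$, put
$$A'=\mathbf 1\mathbf 1^\top+2\eta\,\mathbf 1\beta_1^\top+\eta^2A,\qquad B'=\mathbf 1\mathbf 1^\top+2\eta\,\alpha_1\mathbf 1^\top+\eta^2B.$$
The terms added to a player's scaled payoff do not depend on that player's action. So $(A',B')$ has the same equilibria as $(A,B)$.

Let $P$ have columns $\mathbf 1+\eta\alpha_1,\eta\alpha_2,\dots,\eta\alpha_r$, and define $Q$ in the same way from the $\beta_q$. Then $A'+B'=2PQ^\top$. Choose a rational $\eta$ of polynomial bit length so small that all entries of $A'$, $B'$, $PP^\top$ and $QQ^\top$ lie in $[3/4,5/4]$.

The new strategy set is the disjoint union of the rows $R$, the columns $C$, and one more strategy $f$. The payoff matrix is
$$
U=\begin{pmatrix}
-PP^\top&A'&-\tfrac12\mathbf 1\\
B'^\top&-QQ^\top&-\tfrac12\mathbf 1\\
\tfrac12\mathbf 1^\top&\tfrac12\mathbf 1^\top&0
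\end{pmatrix}.
$$
If $G$ is obtained by stacking $P$, $-Q$ and a zero row, then $U+U^\top=-2GG^\top$. So the game $(U,U^\top)$ has rank at most $r$.

Let a mixed strategy $y$ have total masses $y_R$ and $y_C$ on $R$ and $C$. Against $y$, the payoff of any strategy in $R$ minus the payoff of $f$ is at most $y_C-y_R-\frac14$. For a strategy in $C$, the difference is at most $y_R-y_C-\frac14$.

It follows that no equilibrium strategy uses both $R$ and $C$. Also, if one player uses one of these sets, the opponent uses the other. The profile $(f,f)$ is an equilibrium. Up to exchanging the players, every other equilibrium has the form
$$x=\rho\bar x+(1-\rho)f,\qquad y=\kappa\bar y+(1-\kappa)f,$$
where $\rho,\kappa\in(0,1]$, $\bar x$ is a distribution on $R$, and $\bar y$ is a distribution on $C$.

Against such a $y$, strategies in $C$ are worse than $f$, and a strategy $i\in R$ earns $\kappa(A'\bar y)_i-\frac12$ more than $f$. The analogous statements hold against $x$. Hence $(x,y)$ is an equilibrium exactly when $(\bar x,\bar y)$ is an equilibrium of $(A',B')$ whose payoffs $\pi_1,\pi_2$ satisfy
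$$\kappa\pi_1\ge\tfrac12\ \text{ with equality if }\rho<1,\qquad \rho\pi_2\ge\tfrac12\ \text{ with equality if }\kappa<1.$$
Since $\pi_1,\pi_2\in[3/4,5/4]$, there are exactly two solutions:
$$(\rho,\kappa)=(1,1)\qquad\text{and}\qquad(\rho,\kappa)=\Big(\frac1{2\pi_2},\frac1{2\pi_1}\Big).$$
Both depend continuously on $(\bar x,\bar y)$, and the second has $\rho,\kappa\le2/3$.

Allowing for the exchange of players, the equilibrium set is therefore the disjoint union of the point $(f,f)$ and four compact sets, each homeomorphic to the equilibrium set of $(A,B)$. ∎

Apply Lemma 8 with $r=2$ to the game of Section 4.2. The resulting symmetric game has five components if $\Phi$ is true, and nine otherwise. This proves Theorem 3(c). ∎
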